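\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\QM}{Q_{\mathrm{M}}}
\newcommand{\He}{\mathrm{He}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{\textit{Step #1}}.}

\begin{document}
\title[A singularity of the stationary Boltzmann equation]{An interior singularity for the stationary Boltzmann equation in a bounded convex domain with smooth incoming data}
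\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, under Grad's cutoff assumption, smooth incoming data do not force a solution of the nonlinear stationary Boltzmann equation to be regular. For a smooth isotropic cross-section, which is comparable to that of hard spheres and equal to it outside a compact set of relative speeds, we construct a nonnegative solution in three dimensions with density $c/|x|$. Its incoming data on every smooth bounded convex domain containing the origin are smooth and have Gaussian decay. The collision terms are integrable, and the local conservation laws and the entropy identity hold across the singularity.
\vspace{0.3cm}\\
\noindent\textit{Keywords:} Boltzmann equation; regularity; singular solutions; evaporative cooling
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Velocity averaging \cite{GLPS} is a basic source of spatial regularity for the Boltzmann equation with angular cutoff. By iterating it, Chen, Chuang, Hsia, and Su \cite{CCHS} proved that, in a bounded convex domain of positive curvature, every $L^2$ solution of the stationary linearized equation with Lipschitz, Gaussian-bounded incoming data belongs to $L^2_vH^{1-\epsilon}_x$. Their argument needs only size conditions on the cross-section. Behind this result lies the question of whether the nonlinear equation has the same property: is a steady flow with smooth boundary data regular inside a convex domain? In this article, we prove that the answer is negative in that class of cross-sections. Collisions alone can create a point of infinite density.

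We first recall the equation. Given a cross-section $\sigma$, we put $B(u)=|u|\sigma(|u|)$ and $Q=Q^+-Q^-$, where
\begin{equation}\label{eq:Q}
\begin{split}
Q^+(G,H)(v)&=\frac1{4\pi}\int_{\R^3}\int_{\Sph^2}B(v-v_*)G(v')H(v_*')\,d\omega dv_*,\\
Q^-(G,H)&=G\,(B*H),\qquad v',v_*'=\frac{v+v_*}2\pm\frac{|v-v_*|}2\,\omega.
\end{split}
\end{equation}
Hard spheres correspond to $\sigma\equiv1$. For a domain $\Omega\subset\R^3$ with outward unit normal $n$, the incoming boundary value problem is
\begin{equation}\label{eq:BVP}
\left\{
\begin{aligned}
v\cdot\nabla_xf&=Q(f,f)&&\text{in }\Omega\times\R^3,\\
f&=g&&\text{on }\Gamma_-:=\{(x,v)\in\partial\Omega\times\R^3:\,n(x)\cdot v<0\}.
\end{aligned}\right.
\end{equation}

Near equilibrium, stationary problems are well understood. Esposito, Guo, Kim, and Marra \cite{EGKM} constructed solutions for diffuse reflection, and Chen and Kim \cite{CK} estimated their derivatives in convex domains. For incoming data, Chen, Hsia, and Kawagoe \cite{CHK} obtained $W^{1,p}$ regularity for $p<3$, and Kawagoe \cite{Kaw} obtained fractional Sobolev regularity, both in the weakly nonlinear regime. The obstructions to regularity found in \cite{CHKS,Kim} originate on the grazing part of the boundary. Far from equilibrium, Arkeryd and Nouri \cite{AN} constructed $L^1$ solutions for a collision operator truncated at small velocities. We know of no earlier result that decides whether smooth data can produce an interior singularity in \eqref{eq:BVP}.

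The closest singularity result concerns the time dependent equation. Jiang, Shao, Wei, Zhang, and Zhou \cite{JSWZZ} proved blow-up for $B=|u|^\gamma$ with $\sqrt3<\gamma\le2$. These kernels grow faster than the hard sphere kernel. Their solutions follow an Euler implosion, in which $f$ stays bounded and the temperature diverges. In our solution the temperature is constant and $f$ itself diverges.

Fix $0\le\gamma\le1$ and a smooth function $\sigma_\gamma:[0,\infty)\to(0,1]$ such that $\sigma_\gamma(r)=1$ for $r\le1$ and $\sigma_\gamma(r)=r^{\gamma-1}$ for $r\ge2$. We take $\sigma_1\equiv1$. We consider the cross-sections
\begin{equation}\label{eq:sigma}
\sigma=\sigma_\gamma+\sigma_*,\qquad 0\le\sigma_*\in C_c^\infty((0,\infty)).
\end{equation}
In the angular variables of \cite{CCHS}, the kernel is $\pi^{-1}B(u)\cos\theta\sin\theta$. Since $B(u)\le C|u|^\gamma$ and the collision frequency of a Maxwellian is comparable to $(1+|v|)^\gamma$, it satisfies Grad's cutoff assumption in the form used there. Our main result is the following.

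\begin{thm}\label{thm}
For every $0\le\gamma\le1$, there exist a cross-section of the form \eqref{eq:sigma} and a function $f\ge0$ on $\R^3\times\R^3$, homogeneous of degree $-1$ in $x$, with the following properties on every smooth bounded convex domain $\Omega$ containing the origin.
\begin{enumerate}
\item[(i)] We have $e^{\frac23|v|^2}f\in L^2(\Omega\times\R^3)$ and
\[
\bigl(e^{\frac12|v|^2}+|\log f|\bigr)Q^\pm(f,f)\in L^1(\Omega\times\R^3).
\]
The function $f$ solves $v\cdot\nabla_xf=Q(f,f)$ along almost every characteristic and in the sense of distributions. In $\mathcal D'(\Omega)$,
\begin{gather*}
\operatorname{div}_x\int v\phi f\,dv=0\quad\text{for }\phi=1,\ v,\ |v|^2,\\
\operatorname{div}_x\int vf\log f\,dv=\int Q(f,f)\log f\,dv.
\end{gather*}
\item[(ii)] The incoming data $g=f|_{\Gamma_-}$ are smooth. More precisely, $f$ is smooth near $\Gamma_-$, and $|\partial_{x,v}^\alpha f|\le C_\alpha e^{-\frac35|v|^2}$ on $\Gamma_-$ for every $\alpha$.
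\item[(iii)] There is a constant $c>0$ such that
\[
\int_{\R^3}f(x,v)\,dv=\frac c{|x|}.
\]
Moreover, $f(\cdot,v)\notin H^{1/2}(\Omega)$ for a set of velocities of positive measure.
\end{enumerate}
The support of $\sigma_*$ can be taken to have arbitrarily small measure.
\end{thm}

\begin{rmk}
Write $f=M+M^{1/2}h$ with $M=\pi^{-3/2}e^{-|v|^2}$. Then $h\in L^2(\Omega\times\R^3)$, and the incoming data of $h$ satisfy the hypotheses of \cite{CCHS}. Nevertheless, $h\notin L^2_vH^{1/2}_x$. Thus the main theorem of \cite{CCHS} fails for the nonlinear equation, even in a ball.
\end{rmk}

\begin{rmk}
Theorem~\ref{thm} is a kinetic counterpart of the examples of De Giorgi \cite{DG} and Giusti and Miranda \cite{GM} for elliptic systems. Like their coefficients, $\sigma_*$ is built for the purpose. We do not settle the case of exact hard spheres, but the theorem shows that a regularity proof for that case must use more than smoothness and two-sided bounds on $\sigma$. We also do not exclude a second, regular solution with the same data.
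\end{rmk}

We now outline the proof. Write $v=(y,z)\in\R^2\times\R$ and $e_3=(0,0,1)$, and use the polar coordinates $s=|v|$, $z=s\cos\vartheta$, $|y|=s\sin\vartheta$. A function of $(s,\vartheta)$ is called axisymmetric, and a curve on which only $\vartheta$ varies is called a meridian. We look for
\begin{equation}\label{eq:ansatz}
f(x,v)=|x|^{-1}F(O_xv),
\end{equation}
where $F$ is axisymmetric and $O_x$ is any rotation with $O_xx=-|x|e_3$. Thus $z$ is the inward radial velocity. The equation becomes
\begin{equation}\label{eq:profile}
\cL F:=\partial_\vartheta(|y|F)=Q(F,F).
\end{equation}
We invert $\cL+\nu$ by integrating along meridians:
\begin{equation}\label{eq:S}
(S_\nu H)(s,\vartheta):=\frac1{|y|}\int_0^\vartheta H(s,\vartheta')\exp\Bigl(-\int_{\vartheta'}^\vartheta\frac{\nu(s,\vartheta'')}{s\sin\vartheta''}\,d\vartheta''\Bigr)d\vartheta'.
\end{equation}

\begin{defi}
A \emph{profile} is a nonzero, nonnegative, axisymmetric $F\in L^2(\R^3)$ such that $e^{|v|^2}F\in L^1(\R^3)$, the function $\nu=B*F$ has a positive lower bound, and $F=S_\nu Q^+(F,F)$.
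\end{defi}

Theorem~\ref{thm} rests on two lemmas.

\begin{lem}\label{lem:exist}
There is a cross-section \eqref{eq:sigma} which admits a profile. The support of $\sigma_*$ can be taken to have arbitrarily small measure.
\end{lem}

\begin{lem}\label{lem:reg}
Every profile satisfies $e^{\frac23|v|^2}F\in L^2(\R^3)$. For every $\beta\in(0,1)$, it is smooth on the cone $\{z>-\beta|v|\}$, and $|\partial^\alpha F|\le C_{\alpha,\beta}e^{-\frac35|v|^2}$ there.
\end{lem}

\noindent No smoothness is asserted on the negative $z$-axis, which corresponds to the particles leaving the singular point.

The profile contains two cold beams, which move toward the origin with different speeds. We add two narrow peaks to the kernel. The first, at small relative speeds, keeps each beam close to a Maxwellian. The second is located at the difference of the two speeds, and makes the beams scatter each other's particles. It is shaped so that particles far from the mean velocity of their beam are removed preferentially. This removal reduces the growth of the density from $|x|^{-2}$ to $|x|^{-1}$, and it carries away the heat produced by compression. The principle is that of evaporative cooling \cite{Hess}, which has been studied for guided atomic beams in \cite{Man}. Here no external device is present, and each beam cools the other.

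There are two main difficulties. The scattered particles carry a mass of order one, and we must show that they hardly interact. This follows from axisymmetry and from the fact that \eqref{eq:S} spreads them along meridians. Next, two exactly Maxwellian beams are slowed down by their own pressure, whatever the shape of the second peak. We cancel this drift by the first Chapman--Enskog correction, using a small odd term in the peak.

Section~\ref{sec:BE} derives \eqref{eq:profile} and deduces Theorem~\ref{thm} from the two lemmas. Section~\ref{sec:coll} collects properties of the collision operator, and Section~\ref{sec:geom} contains the geometric estimates. In Section~\ref{sec:iter} we define the kernel and estimate one iteration of the profile equation. Lemma~\ref{lem:exist} is proved in Section~\ref{sec:exist} and Lemma~\ref{lem:reg} in Section~\ref{sec:reg}.

\section{Boltzmann equation for homogeneous flows}\label{sec:BE}

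We write $u=v-v_*$ and $\jb v=(1+|v|^2)^{1/2}$. Let $\A\phi(v,v_*)$ be the average of $\phi$ over the \emph{collision sphere}, that is, the sphere with diameter $[v,v_*]$. The weak form of the gain operator is
\begin{equation}\label{eq:weak}
\int Q^+(G,H)\phi\,dv=\iint B(u)\,\A\phi(v,v_*)\,G(v)H(v_*)\,dvdv_*.
\end{equation}
In particular, $Q^+$ is symmetric in its arguments. We write $Q_B^+$ when the kernel has to be specified.

On axisymmetric functions we have $dv=2\pi s|y|\,dsd\vartheta$. Moreover,
\[
\cL=b\cdot\nabla+z,\qquad b=(zy,-|y|^2),\qquad b\cdot\nabla=|y|\partial_\vartheta,\qquad\operatorname{div}b=2z.
\]
The flow of $-b$ is
\begin{equation}\label{eq:flow}
\Phi_t(v)=\Bigl(\frac y{\Theta_t},\frac{\partial_t\Theta_t}{\Theta_t}\Bigr),\qquad\Theta_t(v)=\cosh st+\frac zs\sinh st.
\end{equation}
It preserves $|v|$, does not decrease $z$, and has Jacobian $\Theta_t^{-2}$. Therefore $H\mapsto\Theta_t^{-1}H\circ\Phi_t$ is a unitary group on $L^2$ of each sphere $|v|=s$, with generator $-\cL$. Parametrizing the meridian by $t$ in \eqref{eq:S} gives
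\begin{equation}\label{eq:Sflow}
S_\nu H=\int_0^\infty\exp\Bigl(-\int_0^t\nu\circ\Phi_{t'}\,dt'\Bigr)\Theta_t^{-1}H\circ\Phi_t\,dt.
\end{equation}
Hence, if $\nu$ is continuous and $\nu\ge\nu_0>0$, then on each sphere $|v|=s$ we have
\begin{equation}\label{eq:SL2}
S_\nu=(\cL+\nu)^{-1},\qquad\|S_\nu\|_{L^2\to L^2}\le\nu_0^{-1}.
\end{equation}
The same bound follows in $L^2(\R^3)$ with any radial weight.

\begin{proof}[Proof of Theorem~\ref{thm}]
Let $F$ be given by Lemma~\ref{lem:exist} and $f$ by \eqref{eq:ansatz}. Along a characteristic which misses the origin, $|x|\sin\vartheta$ is constant and $\dot\vartheta=|y|/|x|$. Thus $f$ is a constant multiple of $|y|F$ on that line. By \eqref{eq:S}, it is locally absolutely continuous on almost every characteristic, with derivative
\[
|x|^{-2}\cL F=|x|^{-2}Q(F,F)=Q(f,f).
\]
By \eqref{eq:weak} and conservation of energy, $e^{|v|^2/2}Q^\pm(F,F)\in L^1$. Since $|x|^{-2}$ is integrable on $\Omega$, Fubini's theorem gives the equation in distributions, origin included, and the conservation laws follow. Lemma~\ref{lem:reg} gives the weighted $L^2$ bound.

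We next show that $Q^\pm(F,F)\log F\in L^1$. For $Q^-$, we use $F|\log F|\le C(F^2+\sqrt F)$. Also $Q^+\log^+F\le Q^+F\in L^1$, by Lemma~\ref{lem:gain}(a) below. For the remaining part, let $\beta_l(0)=0$ and $\beta_l'(t)=\min\{l,\log^-t\}$. This function is bounded, so the integral of $\operatorname{div}(b\,\beta_l(F))$ over almost every sphere vanishes. Consequently,
\[
\int Q^+\beta_l'(F)\,dv=\int\bigl((\nu+z)F\beta_l'(F)-2z\beta_l(F)\bigr)dv\le C\int\jb v\sqrt F\,dv<\infty,
\]
and we let $l\to\infty$. Since $|x|^{-2}\log|x|$ is locally integrable, we obtain $Q^\pm(f,f)\log f\in L^1$. The chain rule along characteristics now gives the entropy identity. This proves (i).

On $\partial\Omega$ we have $n(x)\cdot x\ge c|x|$ for some $c>0$. On $\Gamma_-$, the angle between $v$ and $x$ is therefore bounded below, and $O_xv$ lies in one of the cones of Lemma~\ref{lem:reg}. Since $O_x$ can be chosen locally smooth, (ii) follows. Finally, the density is $|x|^{-1}\int F$. A nonzero function homogeneous of degree $-1$ is not in $L^3(\Omega)$, whereas $H^{1/2}(\Omega)\subset L^3(\Omega)$. This proves (iii).
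\end{proof}

\section{Properties of the collision operator}\label{sec:coll}

For an open set $U$, let $X^n(U)$ be the space of functions whose derivatives of order at most $n$ belong to $L^2(U)$ with every polynomial weight. We write $X^n=X^n(\R^3)$. We call a kernel \emph{admissible} if it has the form $|u|\tau(u)$, where $\tau$ is smooth, radial, constant near $0$, and satisfies $|\partial^\alpha\tau|\le C_\alpha\jb u^{-|\alpha|}$. The kernels given by \eqref{eq:sigma} are admissible.

The next lemma is a form of the smoothing property discovered by Lions \cite{Lions}; see also \cite{BD}. As in Wennberg \cite{Wen}, we derive it from the Radon transform.

\begin{lem}\label{lem:gain}
For an admissible kernel, the following hold.
\begin{enumerate}
\item[(a)] $\|Q^+(G,H)\|_{L^2}\le C\|\tau\|_{L^\infty}\|G\|_{L^1}\|H\|_{L^{6/5}}$.
\item[(b)] If $G,H\in X^n$, then $Q^+(G,H)\in X^{n+1}$.
\item[(c)] If $G\in X^0$, $H\in X^n$, and $U$ is at positive distance from the support of $G$, then $Q^+(G,H)\in X^{n+1}(U)$.
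\end{enumerate}
\end{lem}

\begin{proof}
We have $|v_0-v_*|\A\phi(v_0,v_*)=\pi^{-1}\int\phi(v)\,\delta((v-v_0)\cdot(v-v_*))\,dv$. Thus $Q^+(G,H)=\int G(v_0)T_{v_0}\,dv_0$, where
\[
T_{v_0}(v_0+r\omega)=\frac{\cR h(r,\omega)}{\pi r},\qquad\cR h(r,\omega)=\int_{\xi\cdot\omega=r}h,\qquad h(\xi)=\tau(\xi)H(v_0+\xi).
\]
By the Fourier slice theorem, the norms in $L^2(\R\times\Sph^2)$ satisfy
\[
\|\cR h\|=C\|h\|_{\dot H^{-1}}\le C\|h\|_{L^{6/5}},\qquad\|\partial_r\cR h\|=C\|h\|_{L^2}.
\]
The first estimate and Minkowski's inequality give (a). We also have
\begin{gather*}
r\cR h=\omega\cdot\cR(\xi h),\qquad\partial_r\cR h=\omega\cdot\cR(\nabla h),\\
\nabla_\omega\cR h=-(I-\omega\otimes\omega)\,\partial_r\cR(\xi h).
\end{gather*}
If $H\in X^n$, it follows that the derivatives of $\cR h$ of order at most $n+1$ belong to $L^2$ with every polynomial weight in $r$. Their norms grow at most polynomially in $v_0$. This gives (c).

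For $n=0$, the same bounds give $|\nabla T_{v_0}(v)|\le|v-v_0|^{-1}Z_{v_0}(v)$, where each norm $\|\jb v^lZ_{v_0}\|_{L^2}$ and $\|\jb v^lT_{v_0}\|_{L^2}$ grows at most polynomially in $v_0$. Since $T_{v_0}\in L^2$, its distributional gradient has no singular part at $v_0$. By the Cauchy--Schwarz inequality,
\[
\|\jb v^l\nabla Q^+\|_{L^2}^2\le\Bigl(\sup_v\int\frac{dv_0}{|v-v_0|^2\jb{v_0}^2}\Bigr)\int\jb{v_0}^2G(v_0)^2\|\jb v^lZ_{v_0}\|_{L^2}^2\,dv_0,
\]
which is finite. This is (b) for $n=0$. The general case follows from the identity $\partial_jQ^+(G,H)=Q^+(\partial_jG,H)+Q^+(G,\partial_jH)$.
\end{proof}

Let $\QM$ be the collision operator for Maxwell molecules, $B\equiv1$, acting in a variable $w$. For a Maxwellian $M$, we define
\[
L_M\phi(w)=\int M(w_*)\bigl(\phi(w)+\phi(w_*)-2\A\phi(w,w_*)\bigr)dw_*.
\]
This operator is symmetric and nonnegative in $L^2(M\,dw)$, and its kernel consists of the collision invariants. If $\phi$ is a polynomial of degree $n$, then $\A\phi$ is a polynomial of degree at most $n$ in $(w,w_*)$. Hence $L_M$ does not raise the degree. By symmetry, it preserves the span of the Hermite polynomials of each total degree. Part (a) below is a Povzner inequality in the form of Bobylev \cite{Bob}. Part (b) uses the triangular structure of the moment equations \cite{IT}.

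\begin{lem}\label{lem:maxwell}
\textup{(a)} For $l\ge1$, we have $\A(|\cdot|^{2l})(w,w_*)\le\frac1{l+1}(|w|^2+|w_*|^2)^l$.

\textup{(b)} Let $n\ge2$, and let $G\ge0$ satisfy $\int\jb w^nG\le C'$. Let $M$ be the Maxwellian with the same mass, momentum, and energy, and suppose that its mass and temperature lie in $[\frac12,2]$. Then
\[
\max_{|\alpha|\le n}\Bigl|\int(G-M)w^\alpha\,dw\Bigr|\le C(n,C')\max_{|\alpha|\le n}\Bigl|\int\QM(G,G)w^\alpha\,dw\Bigr|.
\]
\end{lem}

\begin{proof}
On the collision sphere, $|w'|^2/(|w|^2+|w_*|^2)$ is uniformly distributed in a subinterval of $[0,1]$ centered at $\frac12$. By convexity, the average of its $l$th power is largest for the whole interval. This proves (a).

For (b), we use the identity
\begin{equation}\label{eq:lin}
\int\QM(G,G)\phi=-\int(G-M)L_M\phi+\int\QM(G-M,G-M)\phi
\end{equation}
and induction on the degree. The moments of $G-M$ of order at most one vanish. If $\deg\phi=l\ge2$, the last term in \eqref{eq:lin} is a sum of products of two moments of $G-M$. One factor has order at most $l/2$ and is controlled by the induction hypothesis, and the other is bounded. Every polynomial of degree $l$ is the sum of a collision invariant and some $L_M\phi$ with $\deg\phi\le l$. The bounds in this decomposition are uniform in $M$, by an affine change of variables. The estimate follows.
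\end{proof}

\section{Geometric properties of spheres and meridians}\label{sec:geom}

In view of \eqref{eq:S}, a source $H$ is naturally measured by $\int H|y|^{-1}dv$. We therefore need the average of $|y|^{-1}$ over a collision sphere.

\begin{prop}\label{prop:sphere}
For $v=(y,z)$ and $v_*=(y_*,z_*)$, we have
\[
\A(|y|^{-1})(v,v_*)\le\min\Bigl\{\frac\pi{|u|},\frac C{|y|+|y_*|}\Bigr\}.
\]
\end{prop}

\begin{proof}
For $y'\neq0$, we have
\[
\frac1{|y'|}=\lim_{t\to0^+}\frac1{4t}\bigl|\{\xi\in\Sph^1:\,|y'\cdot\xi|<t\}\bigr|.
\]
On the collision sphere, $y'\cdot\xi$ is uniformly distributed in an interval of length $|u|$. Fatou's lemma gives the first bound. This implies the second if $\max\{|y|,|y_*|\}\le2|u|$. Otherwise $|y'|\ge\frac12\max\{|y|,|y_*|\}$ on the whole sphere.
\end{proof}

\begin{prop}\label{prop:azimuth}
Let $0<\eta<\frac1{10}$, and rotate $v_*$ about the $z$-axis. The set of angles for which $|u|\le3\eta$ or $\bigl||u|-1\bigr|\le3\eta$ has measure at most $C\eta^{1/4}(|y||y_*|)^{-1/4}$.
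\end{prop}

\begin{proof}
If $\varphi$ is the angle between $y$ and $y_*$, then $|u|^2+2|y||y_*|\cos\varphi$ does not depend on $\varphi$. Hence $\cos\varphi$ lies in two intervals of length at most $t=C\eta/(|y||y_*|)$. The measure is at most $C\min\{1,t^{1/2}\}\le Ct^{1/4}$.
\end{proof}

From now on, we set
\[
U_1=100,\qquad U_2=101,\qquad v_i=U_ie_3,
\]
and $j$ denotes the index with $\{i,j\}=\{1,2\}$. The distance from $v_i$ increases along meridians, because
\begin{equation}\label{eq:dist}
\begin{gathered}
|v-v_i|^2=(s-U_i)^2+4sU_i\sin^2(\vartheta/2),\\
0\le|y|\partial_\vartheta\log|v-v_i|=\frac{U_i|y|^2}{|v-v_i|^2}\le U_i.
\end{gathered}
\end{equation}
For a radial weight $m\ge1$ and an axisymmetric $W\ge0$, we define
\[
\|W\|_m:=2\pi\int_0^\infty m(s)\,s\,\operatorname*{ess\,sup}_\vartheta\,(|y|W)(s,\vartheta)\,ds.
\]

\begin{prop}\label{prop:W}
We have
\begin{equation}\label{eq:W1}
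\int mW\,dv+\int_{|v|\ge1}\frac{mW}{|y|^{3/4}}\,dv\le C\|W\|_m,
\end{equation}
and, for $0\le r_1<r_2\le2$,
\begin{equation}\label{eq:W2}
\int_{r_1\le|v-v_i|\le r_2}W\,dv\le C(r_2^2-r_1^2)^{1/2}\|W\|_m.
\end{equation}
The constant $C$ is absolute.
\end{prop}

\begin{proof}
Recall that $dv=2\pi s|y|\,dsd\vartheta$. The first estimate follows from the integrability of $(\sin\vartheta)^{-3/4}$. By \eqref{eq:dist}, each meridian meets the shell in an arc of angular length at most $C(r_2^2-r_1^2)^{1/2}$. This gives the second.
\end{proof}

\section{Estimates for one iteration}\label{sec:iter}

All scales are tied to one large parameter $R$:
\[
\Lambda=\log R,\qquad\Lambda_i=\frac{U_j}{U_i}\Lambda,\qquad\eta=R^{-100+1/8},\qquad\epsilon=\frac\eta R.
\]
For a small real number $a$, we introduce the positive polynomial
\begin{equation}\label{eq:k}
k_a(t)=\frac15+\frac{t^{10}}{37800}+a(t^3-6t).
\end{equation}
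In this section and the next, the kernel is $B=B_0+B_1+B_2$, defined as follows.
\begin{itemize}
\item $B_0$ is smooth and radial, with $0\le B_0\le\Lambda$. It equals $\Lambda$ for $2/R\le|u|/\epsilon\le R+\sqrt R$, and it vanishes unless $1/R\le|u|/\epsilon\le R+2\sqrt R$.
\item $B_1(u)=k_a\bigl(\frac{|u|-1}\epsilon\bigr)\chi\bigl(\frac{|u|-1}\eta\bigr)$, where $\chi\in C_c^\infty((-3,3))$, $0\le\chi\le1$, and $\chi=1$ on $[-2,2]$.
\item $B_2(u)=\eta^6|u|\sigma_\gamma(|u|)$.
\end{itemize}
The kernel $\eta^{-6}B$ has the form required by \eqref{eq:sigma}. For large $R$,
\begin{equation}\label{eq:Bsize}
B_0+B_1\le CR^{10},\qquad B_0+B_1\le\eta^{-2}|u|.
\end{equation}

Let $V_i=\{|v-v_i|<\eta\}$. We split a function as $F=F_1+F_2+W$, where the \emph{beams} are $F_i=F1_{V_i}$. In $V_i$ we use the variable $w=(w_\perp,\zeta)=(v-v_i)/\epsilon$ and put
\[
G_i(w)=\frac{\epsilon^3}{U_j}F_i(v_i+\epsilon w),\qquad\rho_i=\int G_i,\qquad\bn(G_i)=\int(1,\zeta,|w|^2)\,G_i\,dw.
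\]
We measure $W$ with the weight
\[
m(v)=e^{|v|^2}\eta^{-(99-|v|)_+/20}.
\]
Its second factor expresses that slow particles are rare. Every point $v'$ of the collision sphere satisfies
\begin{equation}\label{eq:m}
\begin{aligned}
m(v')&\le\eta^{-5}m(v)m(v_*),\\
m(v')&\le\eta^{-1/10}m(v)e^{|v_*|^2}\quad\text{if }|u|\le2.
\end{aligned}
\end{equation}

For $p=(p',p_6)\in[-r_0,r_0]^6$, we set
\[
\bn_1(p)=(1+p_1,0,3+p_2),\qquad\bn_2(p)=(1+p_3,p_4,3+p_5),\qquad a=p_6.
\]
Vectors of parameters and moments are measured in the maximum norm.

\begin{defi}\label{def:K}
Let $\cK$ be the set of pairs $(F,p)$ such that $p\in[-r_0,r_0]^6$, $F\ge0$ is axisymmetric, and
\[
\bn(G_i)=\bn_i(p),\quad\int|w|^{100}G_i\le C_1,\quad\|W\|_m\le C_2,\quad\|F\|_{L^2}\le C_3.
\]
\end{defi}

The constants are chosen in the order $r_0,C_1,C_2,R,C_3$, with $r_0$ small and the others large. The symbol $C_0$ denotes absolute constants. The constants $c$, $C$, and those implied by $O(\cdot)$ may depend on $r_0,C_1,C_2$ and on a test polynomial, but not on $R$, $C_3$, or the element of $\cK$.

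In the rest of this section we fix $(F,p)\in\cK$. By \eqref{eq:W1}, $\int mF\le C$. Every velocity is at distance at least $\frac14$ from one of the balls $V_i$, so $\nu=B*F\ge c\eta^6$. We define
\[
\widetilde F=S_\nu Q^+(F,F),
\]
and denote its rescaled beams by $\widetilde G_i$ and its remaining part by $\widetilde W$. We also put
\begin{gather*}
\lambda_i(w)=\frac1{\Lambda\rho_i}\int B_0(\epsilon(w-w_*))G_i(w_*)\,dw_*,\\
K_1(w)=\int k_a(\zeta_*-\zeta)G_2(w_*)\,dw_*,\qquad K_2(w)=\int k_a(\zeta-\zeta_*)G_1(w_*)\,dw_*.
\end{gather*}

\begin{lem}\label{lem:balls}
For $|w|<R$, we have
\begin{gather}
c\le\lambda_i(w)\le1,\qquad1-\lambda_i(w)\le C_0\jb w^{-1},\label{eq:lambda}\\
U_i^{-1}\nu(v_i+\epsilon w)=\Lambda_i\rho_i\lambda_i(w)+K_i(w)+O(R^{-1}).\label{eq:nu}
\end{gather}
Furthermore,
\begin{gather}
\iint\frac{B_0(u)}{|u|}F_i(v)W(v_*)\,dvdv_*\le C\Lambda R^{-1/4},\label{eq:layer}\\
\int_{V_i}\bigl(Q^+(F,F)-Q_{B_0}^+(F_i,F_i)\bigr)dv\le C\Lambda\eta R^{-1/4}.\label{eq:gainerr}
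\end{gather}
\end{lem}

\begin{proof}
We have $B_0(\epsilon(w-w_*))=\Lambda$ whenever $|w_*|\le\sqrt R$ and $|w-w_*|\ge1$. Since $\int|w_*|^2G_i\le4$, Chebyshev's inequality gives the second bound in \eqref{eq:lambda}. It remains to bound $\lambda_i$ below for $\jb w\le2C_0$. The prescribed moments give $\int|w-w_*|^2G_i(w_*)\,dw_*\ge\frac52$, so the region $|w-w_*|\ge1$ contributes at least $1$ to this integral. By the Cauchy--Schwarz inequality and the bound on the fourth moment, this region has mass at least $c$. The region $|w_*|>\sqrt R$ has mass $O(R^{-1})$. This proves \eqref{eq:lambda}.

For $v=v_2+\epsilon w\in V_2$ and $v_*=v_1+\epsilon w_*\in V_1$, we have $\bigl||u|-1\bigr|\le2\eta$ and $(|u|-1)/\epsilon=\zeta-\zeta_*+O(\eta R)$. Hence
\begin{equation}\label{eq:B1}
B_1(u)=k_a(\zeta-\zeta_*)+O(\eta R^{10}).
\end{equation}
On $V_i$, the functions $B_0*F_j$ and $B_1*F_i$ vanish, and Proposition~\ref{prop:W} gives
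\begin{equation}\label{eq:BW}
B_0*W\le C\Lambda\eta,\qquad B_1*W\le CR^{10}\eta^{1/2},\qquad B_2*F\le C\eta^6.
\end{equation}
This proves \eqref{eq:nu}.

In \eqref{eq:layer}, first let $|w|\le\sqrt R$. Then $|u|\ge\eta/2$, and $v_*$ lies in the thin shell $\eta\le|v_*-v_i|\le\eta(1+3R^{-1/2})$. By \eqref{eq:W2}, the mass of $W$ there is at most $C\eta R^{-1/4}$. This gives the required bound. The part of $F_i$ with $|w|>\sqrt R$ has mass at most $CR^{-50}$. For this part, $|u|\ge\eta R^{-2}$ and $|v_*-v_i|\le3\eta$, so its contribution is at most $C\Lambda R^{-48}$.

We turn to \eqref{eq:gainerr}. By \eqref{eq:layer}, the total mass of $Q_{B_0}^+(F_i,W)$ is at most $C\Lambda\eta R^{-1/4}$. A pair in $Q_{B_0}^+(W,W)$ contributes to $V_i$ only if both velocities are within $3\eta$ of $v_i$, which gives $C\Lambda\eta^2$. The $B_0$ collisions involving $F_j$ do not contribute. A sphere of diameter close to $1$ has a fraction at most $C\eta^2$ of its area in $V_i$, so $B_1$ contributes $CR^{10}\eta^2$. Finally, $B_2$ contributes $C\eta^6$.
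\end{proof}

\begin{lem}\label{lem:W}
If $C_2$ is large in terms of $C_1$, and $R$ is large, then $\|\widetilde W\|_m\le C_2$.
\end{lem}

\begin{proof}
Let $\Psi=(|v-v_i|/\eta)^{200}$ in $V_i$, and $\Psi=1$ outside $V_1\cup V_2$. By Lemma~\ref{lem:balls}, $\nu\ge c\Lambda\ge200U_i$ in $V_i$. Suppose that $(s,\vartheta)$ lies outside $V_1\cup V_2$. Then \eqref{eq:dist} shows that the exponential in \eqref{eq:S} is at most $\Psi(s,\vartheta')$. Therefore,
\[
\|\widetilde W\|_m\le\int\frac{m\Psi}{|y|}Q^+(F,F)\,dv=\iint B(u)\,\A\Bigl(\frac{m\Psi}{|y|}\Bigr)F(v)F(v_*)\,dvdv_*.
\]
We estimate each type of collision by Proposition~\ref{prop:sphere}. By \eqref{eq:m}, the kernel $B_2$ contributes at most $\pi\eta(\int mF)^2\le C\eta$. It remains to consider $B_0+B_1$.

\step1 \emph{Two different beams.}
Only $B_1$ acts. The collision spheres have diameter close to $1$ and lie in $\{99\le|v|\le102\}$, where $m\le C_0$. By \eqref{eq:B1} and the bound on the tenth moments, the contribution is at most a constant $C_1'$ depending only on $C_1$.

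\step2 \emph{One beam.}
Only $B_0$ acts, and we may assume $|w_*|\le|w|$. On the collision sphere, $m\Psi\le C(|w|/R)^{200}$. If $|w_*|\le|w|/2$, then $|u|\ge\epsilon|w|/2$. Otherwise, we use $|u|\ge\eta R^{-2}$. In both cases,
\[
B_0\,\A\Bigl(\frac{m\Psi}{|y|}\Bigr)\le\frac{C\Lambda}\eta\Bigl(\frac{|w|^{100}}{R^{100}}+R^2\,\frac{|w|^{100}|w_*|^{100}}{R^{200}}\Bigr).
\]
The contribution is at most $C\Lambda\eta^{-1}R^{-100}=C\Lambda R^{-1/8}$.

\step3 \emph{A beam and $W$.}
By \eqref{eq:layer}, $B_0$ contributes at most $C\Lambda R^{-1/4}$. By \eqref{eq:m} and \eqref{eq:BW}, $B_1$ contributes at most $CR^{10}\eta^{1/2-1/10}$.

\step4 \emph{Two particles of $W$.}
If both speeds are at least $1$, we use \eqref{eq:Bsize}, \eqref{eq:m}, and $\A(|y|^{-1})\le C(|y||y_*|)^{-1/2}$. Since $W$ is axisymmetric, Proposition~\ref{prop:azimuth} bounds the contribution by
\[
CR^{10}\eta^{1/4-1/10}\Bigl(\int_{|v|\ge1}\frac{mW}{|y|^{3/4}}\,dv\Bigr)^2\le CR^{-4}.
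\]
Otherwise both speeds are at most $3$, and $e^{|v_*|^2}\le\eta^4m(v_*)$. We then use the second bound in \eqref{eq:Bsize} and $\A(|y|^{-1})\le\pi/|u|$. The contribution is at most $C\eta^{4-2-1/10}$.

All terms except that of Step 1 tend to zero as $R\to\infty$. We may take $C_2=C_1'+1$.
\end{proof}

For the beams, we use the relaxed iterate and its defect
\[
\widehat G_i=(1-\lambda_i)G_i+\lambda_i\widetilde G_i,\qquad D_i(\phi)=\Lambda_i\rho_i\int(\widehat G_i-G_i)\phi\,dw.
\]

\begin{lem}\label{lem:beam}
If $C_1$ and then $R$ are large, we have
\begin{equation}\label{eq:top}
\int|w|^{100}\widehat G_i\le\frac{C_1}2,\qquad\int\jb w^{100}\widetilde G_i\le C.
\end{equation}
For every polynomial $\phi$ of degree at most $21$,
\begin{equation}\label{eq:D}
D_i(\phi)=\Lambda_i\int\QM(G_i,G_i)\phi+\int\widetilde G_i\,(w_\perp\cdot\nabla_\perp\phi+\phi-K_i\phi)+O(\Lambda^{-2}).
\end{equation}
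In particular, $D_i(\phi)=O(1)$ if $\phi$ is a collision invariant.
\end{lem}

\begin{proof}
We multiply $(\cL+\nu)\widetilde F=Q^+(F,F)$ by a polynomial $\phi(w)$ of degree at most $100$, integrate by parts along the meridians in $V_i$, and divide by $U_1U_2$. By \eqref{eq:dist}, meridians only leave $V_i$. The boundary term is therefore given by a nonnegative measure $\mu_i$ on $|w|=R$. Write $\beta=B_0(\epsilon(w-w_*))/\Lambda$ and $G_{i*}=G_i(w_*)$. Using \eqref{eq:gainerr} and $\eta R^{100}=R^{1/8}$, we obtain
\begin{equation}\label{eq:green}
\begin{split}
&\int\widetilde G_i\,\frac{\nu\phi-\cL\phi}{U_i}+\int\phi\,d\mu_i\\
&\qquad=\Lambda_i\iint\beta\,\A(\phi1_{|w|<R})\,G_iG_{i*}+O(\Lambda R^{-1/8}).
\end{split}
\end{equation}

For $\phi=1+|w|^{100}$, \eqref{eq:dist} gives $\cL\phi\le C_0\phi$. Since $\nu\ge c\Lambda$, we deduce the second bound in \eqref{eq:top}, and that $\mu_i$ has mass at most $C\Lambda R^{-100}$. Next we take $\phi=|w|^{100}$, use \eqref{eq:nu}, and discard the nonnegative terms containing $K_i$ and $\mu_i$. Lemma~\ref{lem:maxwell}(a) yields
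\begin{align*}
\int\lambda_i|w|^{100}\widetilde G_i&\le\frac1{51\rho_i}\iint(|w|^2+|w_*|^2)^{50}G_iG_{i*}+\frac C\Lambda\\
&\le\frac{2C_1}{51}+C_0C_1^{0.99}+\frac C\Lambda.
\end{align*}
In the mixed terms we interpolated between the moments of orders $2$ and $100$. By \eqref{eq:lambda}, we also have $\int(1-\lambda_i)|w|^{100}G_i\le C_0C_1^{0.99}$. The first bound in \eqref{eq:top} follows, with an absolute constant $C_1$.

Now let $\deg\phi\le21$. The term with $\mu_i$ is $O(\Lambda R^{-79})$. Removing the indicator in \eqref{eq:green} causes an error of the same order, because a collision sphere leaves $\{|w|<R\}$ only if $\max\{|w|,|w_*|\}\ge R/2$. In the variable $w$,
\[
\cL\phi=(U_i+\epsilon\zeta)(w_\perp\cdot\nabla_\perp\phi+\phi)-\epsilon|w_\perp|^2\partial_\zeta\phi.
\]
We insert this and \eqref{eq:nu} into \eqref{eq:green}, and subtract the identity
\[
\Lambda_i\rho_i\int\lambda_iG_i\phi=\Lambda_i\iint\beta\,\phi(w)\,G_iG_{i*}.
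\]
This gives \eqref{eq:D}, except that the collision term is $\Lambda_i\iint\beta(\A\phi-\phi(w))G_iG_{i*}$. If $\beta\ne1$, then either $\max\{|w|,|w_*|\}\ge R/2$ or $|w-w_*|\le2/R$. In the latter case $|\A\phi-\phi(w)|\le CR^{-1}\jb w^{20}$. Hence replacing $\beta$ by $1$ costs $O(\Lambda R^{-1})$. Since $\Lambda=\log R$, all the errors are $O(\Lambda^{-2})$.
\end{proof}

\section{Existence via balance of the beams}\label{sec:exist}

We have to balance the mass, momentum, and energy of each beam. These six conditions correspond to the six components of $p$. We first compute the balances for Maxwellians.

Let $M_i$ be the axisymmetric Maxwellian with $\bn(M_i)=\bn_i(p)$. Denote its mass by $\rho_i$, its mean by $\bar\zeta_ie_3$, and its variance in each direction by $\theta_i$. Thus $\bar\zeta_1=0$, and $(\rho_1,\rho_2,\theta_1,\theta_2,\bar\zeta_2)$ are smooth coordinates for $p'$. The functions
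\[
1,\qquad\zeta-\bar\zeta_i,\qquad\xi_i:=|w-\bar\zeta_ie_3|^2-3\theta_i
\]
form a basis of the axisymmetric collision invariants. Let $K_i^M$ be defined as $K_i$, with $M_j$ in place of $G_j$, and put
\[
T_i(\phi)=\int M_i\,(w_\perp\cdot\nabla_\perp\phi+\phi-K_i^M\phi)\,dw.
\]
Let $\kappa_l$ be the average of $k_a^{(l)}$ for the normal law with mean $\bar\zeta_2$ and variance $\theta_1+\theta_2$. Gaussian integration by parts gives
\begin{equation}\label{eq:T}
\begin{aligned}
T_i(1)&=\rho_i(1-\rho_j\kappa_0),&T_i(\xi_i)&=\rho_i\theta_i(4-\rho_j\theta_i\kappa_2),\\
T_1(\zeta)&=\rho_1\rho_2\theta_1\kappa_1,&T_2(\zeta-\bar\zeta_2)&=-\rho_1\rho_2\theta_2\kappa_1.
\end{aligned}
\end{equation}
The coefficients in \eqref{eq:k} were chosen so that, at $p'=0$,
\begin{equation}\label{eq:kappa}
\kappa_0=1,\quad\kappa_1=0,\quad\kappa_2=4,\quad\kappa_3=6a,\quad\kappa_4=16,\quad\kappa_5=\kappa_7=\kappa_9=0.
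\end{equation}
The two momentum balances in \eqref{eq:T} are proportional, so only five of the conditions are independent at this order. We collect them in
\[
\mathcal T(p)=\bigl(T_1(1),T_2(1),T_1(\xi_1),T_2(\xi_2),T_2(\zeta-\bar\zeta_2)\bigr).
\]

\begin{prop}\label{prop:J}
The matrix $J=\partial_{p'}\mathcal T(0)$ is invertible. If $r_0$ is small, then $|J^{-1}\mathcal T(p)-p'|\le\frac12|p'|$ for $p\in[-r_0,r_0]^6$.
\end{prop}

\begin{proof}
We have $d\kappa_l=\kappa_{l+1}d\bar\zeta_2+\frac12\kappa_{l+2}(d\theta_1+d\theta_2)$. At $p=0$, this gives
\begin{gather*}
dT_i(1)=-d\rho_j-2(d\theta_1+d\theta_2),\\
dT_i(\xi_i)=4\,dT_i(1)-4\,d\theta_i,\qquad dT_2(\zeta-\bar\zeta_2)=-4\,d\bar\zeta_2.
\end{gather*}
Hence $J$ is invertible. By \eqref{eq:kappa}, $\mathcal T(0,a)=0$ for every $a$. The estimate follows from the mean value theorem in $p'$.
\end{proof}

For $\bn\in\R^3$, let $\mathsf P[\bn]$ be the unique function of the form
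\[
(\alpha_0+\alpha_1\zeta+\alpha_2|w|^2)1_{|w|^2<5}
\]
with moments $\bn$. It depends linearly on $\bn$, and $\mathsf P[(1,0,3)]$ is a positive constant on the ball. We fix $r_0$ so small that Proposition~\ref{prop:J} holds, $k_a>0$, and $\mathsf P[\bn]\ge0$ whenever $|\bn-(1,0,3)|\le3r_0$. We take $C_1$ larger than the moments of order $100$ of these functions.

The proof below applies the Schauder--Tychonoff theorem on a set defined by moment bounds, as in \cite{GPV}. The parameter $p$ is treated by a sign argument of Poincar\'e--Miranda type.

\begin{proof}[Proof of Lemma~\ref{lem:exist}]
\leavevmode
\step1 \emph{A map from $\cK$ to itself.}
For $(F,p)\in\cK$, define $\mathcal D\in\R^5$ as $\mathcal T$, with $D_i$ in place of $T_i$. We put
\[
\bd=(\bd',\bd_6)=\bigl(J^{-1}\mathcal D,D_1(\zeta)\bigr),\qquad p^+=\Pi(p-\bd/\Lambda),
\]
where $\Pi$ is the coordinatewise projection onto $[-r_0,r_0]^6$. We then correct the moments of $\widehat G_i$ by setting
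\begin{gather*}
\Delta_i=\bn_i(p^+)-\bn(\widehat G_i),\qquad t_i=|\Delta_i|/r_0,\\
G_i^+=(1-t_i)\widehat G_i+\mathsf P[t_i\bn(\widehat G_i)+\Delta_i].
\end{gather*}
Both $\bn(\widehat G_i)-\bn_i(p)$ and $p^+-p$ are $O(|\bd|/\Lambda)$. By Lemma~\ref{lem:beam},
\begin{equation}\label{eq:t}
t_i\le C|\bd|/\Lambda\le C/\Lambda.
\end{equation}
It follows that $G_i^+\ge0$, $\bn(G_i^+)=\bn_i(p^+)$, and $\int|w|^{100}G_i^+\le C_1$. Let $F^+$ be the function with rescaled beams $G_i^+$ and remaining part $\widetilde W$. Lemma~\ref{lem:W} gives $\|\widetilde W\|_m\le C_2$.

By \eqref{eq:SL2}, Lemma~\ref{lem:gain}(a), and interpolation between $L^1$ and $L^2$, we have $\|\widetilde F\|_{L^2}\le C(R)C_3^{1/3}$. Since $\lambda_i\ge c$,
\[
\|F^+\|_{L^2}\le(1-c)C_3+C(R)\bigl(1+C_3^{1/3}\bigr)\le C_3
\]
for large $C_3$. Thus $(F^+,p^+)\in\cK$.

\step2 \emph{A fixed point.}
For large $C_3$, the set $\cK$ contains the pair with $G_i=\mathsf P[\bn_i(p)]$ and $W=0$. It is convex and bounded in $L^2\times\R^6$, and it is closed by Fatou's lemma. Hence it is compact and metrizable in the weak topology.

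Suppose that $(F^l,p^l)\to(F,p)$ weakly in $\cK$. Because of the uniform Gaussian moment, $\nu^l\to\nu$ locally uniformly and $\lambda_i^l\to\lambda_i$ uniformly. The gain terms are bounded in $L^2$, and by \eqref{eq:weak} they converge against functions in $C_c$. They therefore converge weakly in $L^2$. On each ball centered at the origin, \eqref{eq:SL2} and the resolvent identity show that $S_{\nu^l}\to S_\nu$ in operator norm. Consequently $\widetilde F^l\to\widetilde F$ weakly, and the map of Step 1 is weakly continuous. It has a fixed point, which we denote by $(F,p)$. We shall prove that $\bd=0$.

\step3 \emph{The beams are nearly Maxwellian.}
Since $G_i=G_i^+$ and $\widehat G_i-G_i=\lambda_i(\widetilde G_i-G_i)$, the bounds \eqref{eq:lambda} and \eqref{eq:t} give
\begin{equation}\label{eq:close}
\int\jb w^{100}|\widetilde G_i-G_i|\le\frac{C|\bd|}\Lambda,\qquad D_i(\phi)=O(|\bd|)\quad\text{if }\deg\phi\le21.
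\end{equation}
By \eqref{eq:D}, $\int\QM(G_i,G_i)\phi=O(\Lambda^{-1})$ for these $\phi$. Lemma~\ref{lem:maxwell}(b) then shows that
\[
N_i:=\Lambda_i(G_i-M_i)
\]
satisfies $\int N_iw^\alpha=O(1)$ for $|\alpha|\le21$. Moreover, $N_i$ annihilates the collision invariants. Recall that $k_a$ has degree $10$. Substituting into \eqref{eq:D} and using \eqref{eq:lin}, we obtain
\begin{equation}\label{eq:CE}
D_i(\phi)=-\int N_iL_{M_i}\phi+T_i(\phi)+O(\Lambda^{-1})\qquad\text{if }\deg\phi\le11.
\end{equation}

\step4 \emph{The first five conditions.}
The equation $p=\Pi(p-\bd/\Lambda)$ means that, for each index $l$,
\begin{equation}\label{eq:alt}
\text{either }\bd_l=0,\quad\text{or }|p_l|=r_0\text{ and }p_l\bd_l<0.
\end{equation}
Applied to collision invariants, \eqref{eq:CE} gives $\mathcal D=\mathcal T(p)+O(\Lambda^{-1})$. By Proposition~\ref{prop:J},
\[
|\bd'-p'|\le\tfrac12|p'|+C\Lambda^{-1}<r_0.
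\]
This excludes the second alternative for $l\le5$. Hence $\bd'=0$, and the same inequality gives $p'=O(\Lambda^{-1})$. By \eqref{eq:T}, \eqref{eq:kappa}, and \eqref{eq:CE}, we also have $\bd_6=O(\Lambda^{-1})$.

\step5 \emph{The sixth condition.}
Let $M_0$ be the standard Gaussian, let $L=L_{M_0}$, and let $(\cdot,\cdot)$ be the inner product of $L^2(M_0\,dw)$. Let $h$ be the convolution of $k_a$ with the one-dimensional standard Gaussian. At $p'=0$ we have $T_i(\phi)=(\psi_i,\phi)$, where
\[
\psi_2=|w_\perp|^2-1-h(\zeta),\qquad\psi_1=|w_\perp|^2-1-h(-\zeta).
\]
These polynomials are orthogonal to the collision invariants, by \eqref{eq:T} and \eqref{eq:kappa}. We denote by $L^{-1}$ the inverse of $L$ on such polynomials. Since $p'$ and $\bd$ are $O(\Lambda^{-1})$, \eqref{eq:close} and \eqref{eq:CE} give $\int N_iL\phi=(\psi_i,\phi)+O(\Lambda^{-1})$. Therefore
\begin{equation}\label{eq:N}
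\int N_i\phi=(L^{-1}\psi_i,\phi)+O(\Lambda^{-1})\qquad\text{if }\deg\phi\le11.
\end{equation}

We now return to \eqref{eq:D} with $\phi=\zeta-\bar\zeta_i$. By \eqref{eq:close}, replacing $\widetilde G_i$ by $G_i$ costs only $O(\Lambda^{-2})$. Since $D_2(\zeta-\bar\zeta_2)=0$, we find
\begin{align*}
\frac{\bd_6}{\theta_1}&=\frac{D_1(\zeta)}{\theta_1}+\frac{D_2(\zeta-\bar\zeta_2)}{\theta_2}\\
&=-\iint k_a(\zeta_*-\zeta)\Bigl(\frac\zeta{\theta_1}+\frac{\zeta_*-\bar\zeta_2}{\theta_2}\Bigr)G_1(w)G_2(w_*)\,dwdw_*+O(\Lambda^{-2}).
\end{align*}
We expand $G_i=M_i+\Lambda_i^{-1}N_i$. The term containing $M_1M_2$ vanishes exactly, by \eqref{eq:T}. The term containing $N_1N_2$ is $O(\Lambda^{-2})$. In the two other terms we may set $p'=0$, at the cost of $O(\Lambda^{-2})$. With $q(\zeta)=\zeta h(\zeta)-h'(\zeta)$, Gaussian integration by parts gives
\[
\frac{\bd_6}{\theta_1}=\frac1{\Lambda_1}\int N_1\,q(-\zeta)-\frac1{\Lambda_2}\int N_2\,q(\zeta)+O(\Lambda^{-2}).
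\]
Since $L$ commutes with the reflection $\zeta\mapsto-\zeta$, \eqref{eq:N} yields
\[
\frac{\bd_6}{\theta_1}=\Bigl(\frac1{\Lambda_1}-\frac1{\Lambda_2}\Bigr)(L^{-1}\psi_2,q)+O(\Lambda^{-2}).
\]

Let $\He_l(\zeta)$ be the monic Hermite polynomials. We have $h=\sum_l\kappa_l\He_l/l!$, with the values \eqref{eq:kappa}, and $(\zeta-\partial_\zeta)\He_l=\He_{l+1}$. Hence
\begin{align*}
\psi_2&=(|w_\perp|^2-2\zeta^2)-a\He_3-\tfrac23\He_4-\sum_{l=6,8,10}\frac{\kappa_l}{l!}\He_l,\\
q&=\He_1+2\He_3+a\He_4+\sum_{l=4,6,8,10}\frac{\kappa_l}{l!}\He_{l+1}.
\end{align*}
Because $L$ preserves the Hermite degree, only the degrees $3$ and $4$ contribute:
\[
(L^{-1}\psi_2,q)=-a\Bigl(2(L^{-1}\He_3,\He_3)+\tfrac23(L^{-1}\He_4,\He_4)\Bigr).
\]
Both inner products on the right are positive. Also $\Lambda_1^{-1}-\Lambda_2^{-1}$ is a fixed negative multiple of $\Lambda^{-1}$. We conclude that
\[
\bd_6=\frac{c_*a}\Lambda+O(\Lambda^{-2})
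\]
for an absolute constant $c_*>0$. For large $R$, this excludes the second alternative in \eqref{eq:alt}. Therefore $\bd=0$.

By \eqref{eq:close}, $\widetilde G_i=G_i$. At a fixed point we also have $\widetilde W=W$. Thus $F=S_\nu Q^+(F,F)$, and $\eta^6F$ is a profile for the kernel $\eta^{-6}B$. The support of the corresponding $\sigma_*$ has measure at most $8\eta$.
\end{proof}

\section{Regularity via the gain operator}\label{sec:reg}

In this section the kernel is fixed, and all constants may depend on it. Since a profile may be singular on the negative $z$-axis, we first use derivatives tangent to the axis. Let $E=v\cdot\nabla$, and let $Y^n(U)$ be the space of functions $G$ such that $E^l\partial_z^{l'}G\in X^0(U)$ for $l+l'\le n$. The order of the factors is immaterial, because $[\partial_z,E]=\partial_z$. We write $Y^n=Y^n(\R^3)$, so that $X^n\subset Y^n$. Since $E-z\partial_z=y\cdot\nabla_y$,
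\begin{equation}\label{eq:offaxis}
G\in Y^n\text{ axisymmetric}\quad\Longrightarrow\quad G\in X^n(\{|y|>r\})\text{ for all }r>0.
\end{equation}

\begin{lem}\label{lem:conormal}
Let $B$ be admissible and $G,H\in Y^n$. Then $Q^+(G,H)\in Y^{n+1}$. The functions $E^l\partial_z^{l'}(B*G)$ with $l+l'\le n+1$ are continuous and grow at most polynomially.
\end{lem}

\begin{proof}
The behavior of \eqref{eq:Q} under dilations gives
\begin{align*}
EQ_B^+(G,H)&=Q_B^+(EG,H)+Q_B^+(G,EH)+Q_{EB+3B}^+(G,H),\\
E(B*G)&=B*EG+(EB+3B)*G.
\end{align*}
The kernel $EB+3B$ is admissible. The same identities hold for $\partial_z$, without the last terms. We distribute $n$ derivatives in this way. For the last derivative, we use Lemma~\ref{lem:gain}(b) and the boundedness of the gradient of an admissible kernel.
\end{proof}

For $r>0$, let $\cO_r=\{|v|<r\}\cup\{z>-|v|/2\}$. This set is invariant under $\Phi_t$ for $t\ge0$.

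\begin{lem}\label{lem:transport}
Let $\nu\ge\nu_0>0$ be continuous.
\begin{enumerate}
\item[(a)] Suppose that $H\in X^n(\cO_r)$, and that $\nu\in C^n(\cO_r)$ has derivatives of polynomial growth. Then $S_\nu H\in X^n(\cO_{r'})$ for some $r'>0$.
\item[(b)] Suppose that $H\in Y^n$, and that $E^l\partial_z^{l'}\nu$ is continuous and of polynomial growth for $l+l'\le n$. Then $S_\nu H\in Y^n(\{|v|>r\})$ for every $r>0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We have $\Theta_t(v)=\Theta_1(tv)$, where $\Theta_1$ is smooth and all its derivatives are $O(e^{|v|})$. On $\cO_{r'}$,
\[
\Theta_t=\frac{1+\cos\vartheta}2e^{st}+\frac{1-\cos\vartheta}2e^{-st}\ge\frac14e^{(s-2r')t}.
\]
Thus $|\partial_v^\alpha\partial_t^l\Theta_t|\le C\jb t^{|\alpha|}\jb v^le^{2r't}\Theta_t$ there, for $l=0,1$. By \eqref{eq:flow}, each derivative of order at most $n$ of the integrand in \eqref{eq:Sflow} is bounded by
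\[
C\jb v^C\jb t^Ce^{(n'r'-\nu_0)t}\sum_{|\alpha|\le n}\Theta_t^{-1}|\partial^\alpha H|\circ\Phi_t,
\]
where $n'$ depends only on $n$. We choose $r'<\min\{r,\nu_0/n'\}$. The claim follows from the unitarity of $H\mapsto\Theta_t^{-1}H\circ\Phi_t$ and Minkowski's inequality.

(b) Identify the sphere $|v|=s$ with $\Sph^2$. On it, $S_\nu=s^{-1}(\cL_1+\nu(s\,\cdot)/s)^{-1}$, where $\cL_1$ is skew-adjoint and independent of $s$. By \eqref{eq:SL2} and the resolvent identity, this operator is of class $C^n$ in $s>r$, in operator norm, with derivatives of polynomial growth. Since $E=s\partial_s$, the function $G=S_\nu H$ satisfies $E^lG\in X^0(\{|v|>r\})$ for $l\le n$. Next, $|v|^2\partial_z=zE-b\cdot\nabla$, so the equation gives
\[
\partial_zG=|v|^{-2}\bigl(zEG+(z+\nu)G-H\bigr).
\]
The mixed derivatives are now bounded by induction on the number of factors $\partial_z$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reg}]
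By H\"older's inequality, $\bar F=e^{\frac23|v|^2}F$ belongs to $L^1\cap L^{6/5}$. Conservation of energy gives $e^{\frac23|v|^2}Q^+(F,F)\le Q^+(\bar F,\bar F)$. By Lemma~\ref{lem:gain}(a) and \eqref{eq:SL2}, we obtain $\bar F\in L^2$. We claim that for every $n$,
\begin{equation}\label{eq:ind}
F\in Y^n\cap X^n(\cO_r)\quad\text{for some }r=r(n)>0.
\end{equation}
The case $n=0$ has just been proved. Assume \eqref{eq:ind} for some $n$. Lemma~\ref{lem:conormal} and Lemma~\ref{lem:transport}(b) show that $F$ belongs to $Y^{n+1}$ outside every ball centered at the origin. It remains to prove that $F\in X^{n+1}(\cO_{r'})$ for some $r'>0$.

Let $\chi$ be a smooth axisymmetric cutoff with bounded derivatives, equal to $1$ within distance $r/20$ of the half-line $\{y=0,\,z\le-r\}$ and supported within distance $r/10$ of it. Put $F''=\chi F$ and $F'=F-F''$. The support of $1-\chi$ lies in $\cO_r\cup\{|y|>r/40\}$. Therefore $F'\in X^n$, by \eqref{eq:offaxis}. The function $F''$ belongs to $Y^n$, and its support is at positive distance from $\cO_{r/2}$.

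By Lemma~\ref{lem:gain}(b) and (c), both $Q^+(F',F')$ and $Q^+(F'',F')$ belong to $X^{n+1}(\cO_{r/2})$. By Lemma~\ref{lem:conormal} and \eqref{eq:offaxis}, $Q^+(F'',F'')$ belongs to $X^{n+1}(\{|y|>r/20\})$. It also vanishes on $\{|y|<r/10,\,z>-r/2\}$. Indeed, for $v$ in this set and $v_0,v_*$ in the support of $\chi$,
\[
(v-v_0)\cdot(v-v_*)\ge(2r/5)^2-(r/5)^2>0,
\]
so $v$ is not on the collision sphere. These two sets cover $\cO_{r/2}$. Hence $Q^+(F,F)\in X^{n+1}(\cO_{r/2})$.

Likewise, $\nu=B*F'+B*F''$ belongs to $C^{n+1}(\cO_{r/2})$, with derivatives of polynomial growth. For the first term we put one derivative on $B$. For the second we put all derivatives on $B$, which is smooth away from the origin. Lemma~\ref{lem:transport}(a) completes the induction.

Finally, fix $\beta\in(0,1)$ and $n$. If $r''$ is small, every ball of radius $r''$ centered in the cone $\{z>-\beta|v|\}$ lies in $\cO_{r(n)}\cup\{|y|>r''\}$. By \eqref{eq:offaxis} and \eqref{eq:ind}, the $H^n$ norms of $F$ on these balls are uniformly bounded. The $L^2$ norm on the ball centered at $v$ is at most $Ce^{-\frac58|v|^2}$. For a given $\alpha$, we take $n$ large and apply the Gagliardo--Nirenberg inequality. This gives $|\partial^\alpha F(v)|\le C_{\alpha,\beta}e^{-\frac35|v|^2}$ on the cone.
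\end{proof}

\end{document}
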